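\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\fx}{\mathrm{f}_X}
\newcommand{\hfx}{\hat{\mathrm{f}}_X}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf A short proof of the oracle inequalities\\
for adaptive pointwise conditional density estimation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Bertin, Lacour and Rivoirard established oracle inequalities for two estimators of a
conditional density $f(x,\cdot)$ at a fixed point $x$: a kernel rule and a projection rule,
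both selected by the Goldenshluger--Lepski method. We give a short proof of these
inequalities that imports no concentration theorem. Its only probabilistic tool is a lemma on
averages in a Hilbert space, obtained by stopping a random walk and expanding its squared
norm. The projection rule is analysed directly from its normal equations, without inverting
a matrix. The argument covers every positive value of the tuning parameter. It removes one
assumption for kernel rules, and gives a smaller leading constant and allows a smaller
penalty for projection rules.
\end{quotation}

\section{Introduction}

\subsection{Motivation}
Let $(X,Y)\in\R^{d_1}\times\R^{d_2}$ have a density. Write $\fx$ for the density of $X$ and
$f(x,\cdot)$ for that of $Y$ given $X=x$. When a single value $x$ matters, as in approximate
Bayesian computation, the amount of smoothing should be chosen for that value. Bertin, Lacour
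and Rivoirard \cite{BLR} do so by applying the method of Goldenshluger and Lepski \cite{GL}
to kernel estimators and to the least-squares estimators of \cite{BCL}. Their main results are
three oracle inequalities, Theorems 1--3 of \cite{BLR}, from which minimax upper bounds follow
by deterministic bias estimates. Their kernel estimators were later used in higher dimension,
with another selection rule, in \cite{NLR}.

These inequalities are delicate because the penalty leaves a margin of only $1+\eta$, with
$\eta>0$ arbitrary, while the probability of failure must be smaller than any power of the
sample size. Hilbert space bounds that involve only the total variance, such as that of
\cite{Pin}, do not give this. In \cite{BLR} it is obtained from Talagrand's inequality in the
form of \cite{KR}. Related results in density estimation rest on the same inequality \cite{LM}
or on exponential bounds for degenerate $U$-statistics \cite{LMR}. For projection rules,
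\cite{BLR} also needs a perturbation bound for an inverse Gram matrix and two entrywise
applications of Bernstein's inequality. We are not aware of another proof of the three theorems.

\subsection{Our strategy and our contributions}
Our proof is based on two observations.
\begin{enumerate}
\item The loss is a Hilbert norm, so there is no need to write it as the supremum of an
empirical process. The squared norm of a random walk, stopped on leaving a ball, is a sum of
small real increments, and $e^z\le 1+z+z^2$ controls this sum. The resulting
Lemma~\ref{lem} handles all random terms, including the Gram matrix.
\item In the norm weighted by $\fx$, the normal equations bound the error of a least-squares
estimator by the norm of one centred average. Numerator and denominator need not be compared
with their expectations separately.
\end{enumerate}
The first observation removes the inequalities of Talagrand and Bernstein, and the second
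removes the matrix perturbation. Two short propositions, one for each estimator, then take the
place of the seven used in \cite{BLR}.

The statements also improve slightly. Kernel rules do not require $\fx$ to be bounded above.
For projection rules, the ratio $\sup\fx/\inf\fx$ in the leading constant is replaced by its
square root, and its estimate may be omitted from the penalty for every polynomial degree.
In \cite{BLR} this omission is obtained for histograms. One hypothesis on the projection models
is printed in \cite{BLR} without a factor $2$ that the proof there needs. We restore this factor
and show that the statement is false without it (Section~\ref{sec:models} and
Appendix~\ref{app:ex}). The lower bounds and the bias estimates of \cite{BLR} are not revisited.

The ingredients have precedents. The selection inequality \eqref{GL} comes from \cite{GL}. The
convolution and Legendre bounds are those of \cite{BLR}, where the weighted norm is also
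suggested for histograms. We do not claim Lemma~\ref{lem} as a new inequality: up to constants
it follows from Talagrand's, and martingale bounds involving both the trace and the norm of the
covariance appear in \cite{KS,Janz}. The device of expanding a squared norm and discarding the
increments once it is too large is used for linear bandits in \cite{DHK,ZGS}. Working with
whitened residuals is standard in random design regression \cite{HKZ}. Our contribution is
the proof that these ideas yield when combined.

\subsection{Overview and notations}
Section~\ref{sec:method} recalls the selection rule and Section~\ref{sec:ass} lists the
assumptions. Sections~\ref{sec:ker} and~\ref{sec:proj} define the estimators and state the
theorems, numbered as in \cite{BLR}. The proofs are in Section~\ref{sec:proofs} and
Appendix~\ref{app:lem}.

We observe $n\ge2$ independent copies $(X_i,Y_i)$ of $(X,Y)$, and an independent second sample
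$X_{n+1},\dots,X_{2n}$ from $\fx$. Put $d=d_1+d_2$. Fix $x\in\R^{d_1}$, $A>0$ and $k_n>1$, and let
$$V=\prod_{i=1}^{d_1}\Big[x_i-\frac{2A}{k_n},\,x_i+\frac{2A}{k_n}\Big],\qquad
\delta=\inf_V\fx .$$
The symbol $\|\cdot\|_p$ denotes the Lebesgue $\L_p$-norm, except that for $f$, $\fx$ and
estimators of $\fx$ the norm $\|\cdot\|_\infty$ is the supremum over $V\times\R^{d_2}$ or over $V$.
For a function $g$ of two variables and a random variable $Z$, set
$$\|g\|_{t,2}=\|g(t,\cdot)\|_2,\qquad \|g\|_{\infty,2}=\sup_{t\in V}\|g\|_{t,2},\qquad
[Z]_q=(\E|Z|^q)^{1/q}.$$
The risk of an estimator $\hat f$ is $R_x(\hat f,q)=\big[\|\hat f-f\|_{x,2}\big]_q$, $q\ge1$.
Since each $f(t,\cdot)$ is a density, $\|f\|_{\infty,2}^2\le\|f\|_\infty$.

\section{Methodology}\label{sec:method}
Take a finite family of estimators $\hat f_m$, auxiliary estimators
$\hat f_{m,m'}=\hat f_{m',m}$ and penalties $\sigma(m)\ge0$. The Goldenshluger--Lepski rule
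selects an index $\hat m$ minimizing $\hat A(m)+\sigma(m)$, where
$$\hat A(m)=\max_{m'}\big\{\|\hat f_{m'}-\hat f_{m,m'}\|_{x,2}-\sigma(m')\big\}_+ .$$
Inserting $\hat f_{m,\hat m}$ between $\hat f_{\hat m}$ and $\hat f_m$ gives
$\|\hat f_{\hat m}-\hat f_m\|_{x,2}\le \hat A(m)+\sigma(\hat m)+\hat A(\hat m)+\sigma(m)$.
Hence, for every $m$,
\begin{equation}\label{GL}
\|\hat f_{\hat m}-f\|_{x,2}\le 2\hat A(m)+2\sigma(m)+\|\hat f_m-f\|_{x,2}.
\end{equation}

\section{Assumptions}\label{sec:ass}
The conditions on the distribution are those of \cite{BLR}:
$$(H_1)\ \ \|f\|_\infty<\infty,\qquad (H_2)\ \ \|\fx\|_\infty<\infty,\qquad
(H_3)\ \ 0<\delta\le1 .$$
Let $\hfx$ be an estimator of $\fx$ computed from the second sample, and put
$$\hat\delta=\inf_V|\hfx|,\qquad \theta=\sup_V\big|\fx/\hfx-1\big| .$$
The requirement on $\hfx$ is also that of \cite{BLR}.
\begin{itemize}
\item[$(H_X)$] We have $\hat\delta>0$ and, for every $\lambda>0$,
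$\P(\theta>\lambda)\le\kappa\exp\{-(\log n)^{3/2}\}$, where $\kappa$ depends only on $\lambda$
and $\fx$.
\end{itemize}
If $\fx$ is known, we take $\hfx=\fx$, so that $\theta=0$ and $\kappa=0$. A tuning parameter
$\eta>0$ is fixed throughout.

The families of bandwidths and of models below are nonempty. They are constrained through
$\hat\delta$, so we let them depend on the second sample. This is why the oracle terms of the
risk bounds are placed inside $[\,\cdot\,]_q$. For a nonrandom family the brackets disappear.

\section{Kernel rules}\label{sec:ker}

\subsection{Kernel estimator}
Let $K(u,y)=K^{(1)}(u)K^{(2)}(y)$ be bounded and integrable, with $\int K=1$ and with $K^{(1)}$
supported in $[-A,A]^{d_1}$. For $h=(h_1,\dots,h_d)$ put
$$v_h=\prod_{i\le d_1}h_i,\qquad w_h=\prod_{i>d_1}h_i,\qquad
K_h(z)=\frac{K(z_1/h_1,\dots,z_d/h_d)}{v_hw_h}.$$
The family $\mathcal H_n$ of bandwidths satisfies the following condition.
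\begin{itemize}
\item[$(CK)$] For $h\in\mathcal H_n$, all $1/h_i$ are positive integers, $1/h_i\ge k_n$ for
$i\le d_1$, and
$$1/v_h\le\hat\delta n/(\log n)^3,\qquad (\log n)^2\le1/w_h\le n .$$
\end{itemize}
For $L=K_h$ and $L=K_h*K_{h'}$, we denote by $\hat f_h(x,\cdot)$ and $\hat f_{h,h'}(x,\cdot)$
respectively the function
\begin{equation}\label{fL}
\frac1n\sum_{i=1}^n\frac{L(x-X_i,\,\cdot-Y_i)}{\hfx(X_i)} .
\end{equation}
In both cases $L(x-u,\cdot)=0$ for $u\notin V$, and terms with $X_i\notin V$ are read as $0$.
The estimator $\hat f=\hat f_{\hat h}$ is selected as in Section~\ref{sec:method}, with
$$\sigma(h)=\frac{(1+\eta)(1+\|K\|_1)\|K\|_2}{\sqrt{\hat\delta nv_hw_h}} .$$

\subsection{Oracle inequalities for kernel rules}
Set $C_1=1+2\|K\|_1$, $C_2=(1+\eta)(3+2\|K\|_1)\|K\|_2$, and
$$b(h)=\|K_h*f-f\|_{\infty,2},\qquad
\mathcal O_n=\min_{h\in\mathcal H_n}\Big\{b(h)+\frac1{\sqrt{\delta nv_hw_h}}\Big\}.$$

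\begin{theorem}\label{t1}
Suppose that $\hfx=\fx$ and that $(H_1)$, $(H_3)$, $(CK)$ hold. With probability at least
$1-C\exp\{-(\log n)^{5/4}\}$,
$$\|\hat f-f\|_{x,2}\le\min_{h\in\mathcal H_n}
\Big\{C_1b(h)+\frac{C_2}{\sqrt{\delta nv_hw_h}}\Big\}.$$
Moreover $R_x(\hat f,q)\le\tilde C_1[\mathcal O_n]_q+\tilde C_2/\sqrt n$ for all $q\ge1$. Here
$\tilde C_1$ depends only on $K,\eta$; $C$ only on $K,\eta,\|f\|_\infty$; and $\tilde C_2$ only on
these and $q$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $(H_1)$, $(H_3)$, $(H_X)$, $(CK)$ hold, and let
$C_3=10\|K\|_1^2\|f\|_\infty^{1/2}$. With probability at least $1-C\exp\{-(\log n)^{5/4}\}$,
$$\|\hat f-f\|_{x,2}\le\min_{h\in\mathcal H_n}
\Big\{C_1b(h)+\frac{C_2}{\sqrt{\hat\delta nv_hw_h}}\Big\}
+\frac{C_3}{\delta}\|\hfx-\fx\|_\infty .$$
Moreover, for all $q\ge1$,
$$R_x(\hat f,q)\le\tilde C_1[\mathcal O_n]_q
+\frac{C_3}{\delta}\big[\|\hfx-\fx\|_\infty\big]_q+\frac{\tilde C_2}{\sqrt n}.$$
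Here $\tilde C_1$ depends only on $K,\eta$; $C$ only on $K,\eta,\|f\|_\infty$ and $\kappa$; and
$\tilde C_2$ only on these and $q$.
\end{theorem}

Theorem~\ref{t1} is the case $\hfx=\fx$ of Theorem~\ref{t2}. The additional hypotheses made in
\cite{BLR}, namely $\delta n\ge1$ and, for Theorem~\ref{t2}, $(H_2)$, are not needed.

\section{Projection rules}\label{sec:proj}
As in Theorem 3 of \cite{BLR}, we take $d_1=d_2=1$ here.

\subsection{Models}\label{sec:models}
Fix an integer $r\ge0$. Divide $[x-2A,x+2A)$ into $2^j$ equal right-open cells, and let $I_j$ be
the cell containing $x$. Let $F_j$ be the space of functions that are polynomials of degree at
most $r$ on each cell and vanish elsewhere. In the second variable, take strictly increasing
finite-dimensional spaces $E_0\subset E_1\subset\cdots$ of bounded functions in $\L_2(\R)$. Each
$E_j$ is assumed to have an orthonormal basis $(\psi_k)$ with $\sum_k\psi_k^2\le\phi_2\dim E_j$.
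For $m=(m_1,m_2)$, put
$$S_m=F_{m_1}\otimes E_{m_2},\qquad D_{m_1}=(r+1)2^{m_1},\qquad D_{m_2}=\dim E_{m_2},\qquad
\phi_1=\frac{r+1}{4A}.$$
The family $\mathcal M_n$ of indices satisfies the following condition.
\begin{itemize}
\item[$(CM)$] For $m\in\mathcal M_n$, we have $I_{m_1}\subset V$,
$D_{m_1}\le\hat\delta n/(\log n)^3$ and $(\log n)^2\le D_{m_2}\le n$.
\end{itemize}
If $m$ and $m'$ satisfy these constraints, so does their coordinatewise minimum $m\wedge m'$.

The inclusion $I_{m_1}\subset V$ is what the proof in \cite{BLR} uses. It is deduced there from
$D_{m_1}\ge k_n(r+1)$. However, $I_j=[x,x+4A2^{-j})$ for $j\ge1$, so the inclusion means
$D_{m_1}\ge2k_n(r+1)$. One may equally keep the printed condition and double the length of $V$.
Appendix~\ref{app:ex} shows that a correction is necessary.

\subsection{Projection estimator}
We use two bilinear forms, with associated seminorms $\|\cdot\|_X$ and $\|\cdot\|_n$:
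$$\langle a,g\rangle_X=\iint (ag)(u,y)\,\fx(u)\,du\,dy,\qquad
\langle a,g\rangle_n=\frac1n\sum_{i=1}^n\int (ag)(X_i,y)\,dy .$$
Let $\mathcal K_m$ be the projection on $S_m$ for $\langle\cdot,\cdot\rangle_X$, which acts cell by
cell, and let $f_m=\mathcal K_mf$. Let $T_m$ consist of the elements of $S_m$ that vanish outside
$I_{m_1}\times\R$. If
\begin{equation}\label{thr}
\|a\|_n^2>(1+\eta)^{-2/5}\,\hat\delta\,\|a\|_2^2\qquad\text{for all }a\in T_m\setminus\{0\},
\end{equation}
then $\hat f_m$ is the unique element of $T_m$ solving the normal equations
\begin{equation}\label{normal}
\langle a,\hat f_m\rangle_n=\frac1n\sum_{i=1}^na(X_i,Y_i)\qquad\text{for all }a\in T_m .
\end{equation}
Otherwise $\hat f_m=0$. Written in the Legendre basis, \eqref{thr} and \eqref{normal} are the
eigenvalue test and the linear system that define $\hat f_m(x,\cdot)$ in \cite{BLR}.

The estimator $\tilde f=\hat f_{\hat m}$ is selected as in Section~\ref{sec:method}, with
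$\hat f_{m,m'}=\hat f_{m\wedge m'}$ and
$$\sigma(m)=\hat\chi\sqrt{\frac{D_{m_1}D_{m_2}}{\hat\delta n}},\qquad
\chi_0\le\hat\chi\le\chi_0\sqrt{\|\hfx\|_\infty/\hat\delta},\qquad
\chi_0=2(1+\eta)\sqrt{(r+1)\phi_1\phi_2}.$$
Any $\hat\chi$ in this range is allowed. The choice in \cite{BLR} is the upper endpoint.

\subsection{Oracle inequality for projection estimators}
Set $b(m)=\|f_m-f\|_{\infty,2}$ and $\beta=(r+1)\sqrt{\|\fx\|_\infty/\delta}$.

\begin{theorem}\label{t3}
Suppose that $(H_1)$, $(H_2)$, $(H_3)$, $(H_X)$, $(CM)$ hold. With probability at least
$1-C\exp\{-(\log n)^{5/4}\}$,
$$\|\tilde f-f\|_{x,2}\le\min_{m\in\mathcal M_n}
\Big\{(1+2\beta)\,b(m)+\frac52\,\hat\chi\sqrt{\frac{D_{m_1}D_{m_2}}{\hat\delta n}}\Big\}.$$
Moreover, for all $q\ge1$,
$$R_x(\tilde f,q)\le\tilde C_1\bigg[\min_{m\in\mathcal M_n}
\Big\{b(m)+\sqrt{\frac{D_{m_1}D_{m_2}}{\delta n}}\Big\}\bigg]_q+\frac{\tilde C_2}{\sqrt n}.$$
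Here $\tilde C_1$ depends only on $\phi_1,\phi_2,r,\eta,\beta$; $C$ only on these, $\|f\|_\infty$
and $\kappa$; and $\tilde C_2$ only on the same quantities as $C$ and on $q$.
\end{theorem}

Since $\|\fx\|_\infty\ge\delta$, the constant $1+2\beta$ is at most the constant
$1+2(r+1)\|\fx\|_\infty/\delta$ of \cite{BLR}.

\section{Proofs}\label{sec:proofs}
The following lemma is proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem}
Let $\bar\xi$ be the average of $n$ independent copies of a random vector $\xi$ in a separable
Hilbert space. Suppose that, for some $s>0$ and $\ell\ge1$,
$$\E\|\xi\|^2\le s^2,\qquad \|\xi\|\le\frac{s\sqrt n}{\ell},\qquad
\E\langle a,\xi\rangle^2\le\frac{s^2}{\ell}\|a\|^2\ \text{ for all }a .$$
Then, for $0<\e\le1$,
$$\P\big(\|\bar\xi-\E\xi\|>(1+\e)s/\sqrt n\big)\le\exp(-\e^2\ell/40).$$
\end{lemma}

Below, $c$, $C$ and $n_0$ are positive constants that depend only on the quantities allowed for
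$C$ in the theorem being proved. Fix $\e\in(0,1/2]$, depending only on $\eta$, such that
$(1-\e)^{-5}<1+\eta$. On the event $\Lambda=\{\theta\le\e\}$ we have
\begin{equation}\label{pilot}
(1-\e)\hfx\le\fx\le(1+\e)\hfx\ \text{ on }V,\qquad
(1-\e)\hat\delta\le\delta\le(1+\e)\hat\delta .
\end{equation}
In particular $\delta/2\le\hat\delta\le2\delta\le2$ and $\|\hfx\|_\infty\le2\|\fx\|_\infty$.

\medskip\noindent\emph{The good event.}
We condition on the second sample and suppose that $\Lambda$ holds. For $n\ge3$, the constraints
in $(CK)$ admit at most $(2n)^d$ bandwidths and those in $(CM)$ at most $2n^2$ models. We shall
therefore apply Lemma~\ref{lem} at most $Cn^{2d}$ times, always with $\ell=c(\log n)^{3/2}$ and
$n\ge n_0$. Let $\Omega$ be the part of $\Lambda$ on which none of these deviations occurs.
By $(H_X)$ and a union bound,
\begin{equation}\label{omega}
\P(\Omega^c)\le\kappa e^{-(\log n)^{3/2}}+Cn^{2d}e^{-c(\log n)^{3/2}}\le Ce^{-(\log n)^{5/4}} .
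\end{equation}
For $n<n_0$ we put $\Omega=\emptyset$, and $\P(\Omega^c)\le Ce^{-(\log n)^{5/4}}$ still holds after
enlarging $C$.

\medskip\noindent\emph{The risk bounds.}
We shall check that the loss is always at most $Cn^{3/2}$. By \eqref{omega}, the event $\Omega^c$
then adds at most $Cn^{3/2}\P(\Omega^c)^{1/q}\le\tilde C_2/\sqrt n$ to the risk. On $\Omega$,
\eqref{pilot} lets us replace $\hat\delta$ by $\delta$ at the cost of an absolute factor, and
gives $\hat\chi\le2\beta\chi_0$. So each theorem follows once we have proved its first inequality
on $\Omega$ and the crude bound $Cn^{3/2}$.

\subsection{Proofs for the kernel estimator}
If $L(x-u,\cdot)=0$ for $u\notin V$, Minkowski's integral inequality gives
\begin{equation}\label{mink}
\|L*g\|_{x,2}\le\|L\|_1\|g\|_{\infty,2}.
\end{equation}
Put $\Delta=\|K\|_1^2\|f\|_\infty^{1/2}\theta$.

\begin{proposition}\label{p1}
On $\Omega$, for all $h,h'\in\mathcal H_n$,
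$$\|\hat f_{h'}-K_{h'}*f\|_{x,2}\le\frac{\sigma(h')}{1+\|K\|_1}+\Delta,\qquad
\|\hat f_{h,h'}-K_h*K_{h'}*f\|_{x,2}\le\frac{\|K\|_1\sigma(h')}{1+\|K\|_1}+\Delta .$$
\end{proposition}

\subsubsection{Proof of Theorems \ref{t1} and \ref{t2}}
On $\Omega$, Proposition~\ref{p1} and \eqref{mink} give
$$\|\hat f_{h'}-\hat f_{h,h'}\|_{x,2}-\sigma(h')\le2\Delta+\|K_{h'}*(f-K_h*f)\|_{x,2}
\le2\Delta+\|K\|_1b(h).$$
This bounds $\hat A(h)$, so by \eqref{GL} and Proposition~\ref{p1},
$$\|\hat f-f\|_{x,2}\le(1+2\|K\|_1)\,b(h)+\Big(2+\frac1{1+\|K\|_1}\Big)\sigma(h)+5\Delta .$$
Since $\theta\le\|\hfx-\fx\|_\infty/\hat\delta\le2\|\hfx-\fx\|_\infty/\delta$ on $\Lambda$, this is
the first inequality of Theorem~\ref{t2}. For the crude bound, \eqref{fL} and $(CK)$ give, for
every outcome,
$$\|\hat f_h\|_{x,2}\le\frac{\|K^{(1)}\|_\infty\|K^{(2)}\|_2}{\hat\delta v_h\sqrt{w_h}}
\le Cn^{3/2},$$
while $\|f\|_{x,2}^2\le\|f\|_\infty$. \qed

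\subsubsection{Proof of Proposition \ref{p1}}
We treat together the cases $(L,\gamma)=(K_{h'},1)$ and $(L,\gamma)=(K_h*K_{h'},\|K\|_1)$. Write
$v=v_{h'}$ and $w=w_{h'}$. In both cases $L(u,y)=L_1(u)L_2(y)$, and Young's inequality gives
\begin{equation}\label{young}
\|L_1\|_p\|L_2\|_{p'}\le\gamma\,\|K^{(1)}\|_p\|K^{(2)}\|_{p'}\,v^{1/p-1}w^{1/p'-1}
\qquad\text{for all }p,p'\in[1,\infty].
\end{equation}
The estimator \eqref{fL} is $\bar\xi$ for
$$\xi=\frac{L_1(x-X)}{\hfx(X)}\,L_2(\cdot-Y)\in\L_2(\R^{d_2}).$$
Take $s^2=(1+\e)\gamma^2\|K\|_2^2/(\hat\delta vw)$. On $V$ we have
$\fx/\hfx^2\le(1+\e)/\hat\delta$. Given $X\in V$, the density of $Y$ is at most $\|f\|_\infty$, and
the function $z\mapsto\int a(y)L_2(y-z)\,dy$ has $\L_2$-norm at most $\|L_2\|_1\|a\|_2$. Hence
\eqref{young} and $(CK)$ give
\begin{align*}
\E\|\xi\|_2^2&\le(1+\e)\hat\delta^{-1}\|L_1\|_2^2\|L_2\|_2^2\le s^2,\\
\|\xi\|_2&\le\hat\delta^{-1}\|L_1\|_\infty\|L_2\|_2\le\frac{Cs}{\sqrt{\hat\delta v}}
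\le\frac{Cs\sqrt n}{(\log n)^{3/2}},\\
\E\langle a,\xi\rangle^2&\le(1+\e)\hat\delta^{-1}\|f\|_\infty\|L_1\|_2^2\|L_2\|_1^2\|a\|_2^2
\le Cs^2w\|a\|_2^2\le\frac{Cs^2\|a\|_2^2}{(\log n)^2}.
\end{align*}
So Lemma~\ref{lem} applies with $\ell=c(\log n)^{3/2}$. As $(1+\e)^{3/2}\le1+\eta$, on $\Omega$ we get
$$\|\bar\xi-\E\xi\|_2\le\frac{(1+\e)s}{\sqrt n}\le\frac{\gamma\,\sigma(h')}{1+\|K\|_1}.$$
Finally $\E\xi=\big(L*(f\,\fx/\hfx)\big)(x,\cdot)$. By \eqref{mink}, its distance to
$(L*f)(x,\cdot)$ is at most $\|L\|_1\theta\|f\|_{\infty,2}\le\Delta$, where we used
$\|K\|_1\ge1$. \qed

\subsection{Proofs for the projection estimator}
Let $m$ satisfy the constraints in $(CM)$. Write $I=I_{m_1}$ and $N=\phi_1D_{m_1}/\delta$. The
Legendre polynomials are bounded by $1$ on $[-1,1]$, and $\sum_{k\le r}(2k+1)=(r+1)^2$. By
Cauchy--Schwarz, every polynomial $p$ of degree at most $r$ therefore satisfies
\begin{equation}\label{nik}
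\sup_Ip^2\le\frac{(r+1)^2}{|I|}\int_Ip^2=\phi_1D_{m_1}\int_Ip^2\le N\int_Ip^2\fx .
\end{equation}
Integrating in $y$, we obtain for $a\in T_m$ and all $t$
\begin{equation}\label{slice}
\|a\|_{t,2}^2\le\phi_1D_{m_1}\|a\|_2^2\le N\|a\|_X^2 .
\end{equation}
On $I\times\R$, the function $\mathcal K_mg$ is the projection of $g\one_I$ on $T_m$. Since a
projection is a contraction and $N|I|\,\|\fx\|_\infty=\beta^2$,
\begin{equation}\label{leb}
\sup_{t\in I}\|\mathcal K_mg\|_{t,2}\le\sqrt N\,\|g\one_I\|_X\le\beta\|g\|_{\infty,2}.
\end{equation}

\begin{proposition}\label{p2}
On $\Omega$, every $m$ satisfying the constraints in $(CM)$ has
$\|\hat f_m-f_m\|_{x,2}\le\sigma(m)/2$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{t3}}
Let $m,m'\in\mathcal M_n$ and $J=I_{m_1\wedge m_1'}\subset V$. On $J\times\R$, each of
$\mathcal K_m$ and $\mathcal K_{m'}$ is a tensor product of two projections, because
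$\fx(u)\,du\,dy$ is a product measure. The spaces are nested in each variable, so
$\mathcal K_{m'}f_m=f_{m\wedge m'}$ there. Also $\sigma(m\wedge m')\le\sigma(m')$. On $\Omega$,
Proposition~\ref{p2} and \eqref{leb} thus give
$$\|\hat f_{m'}-\hat f_{m\wedge m'}\|_{x,2}-\sigma(m')\le\|\mathcal K_{m'}(f-f_m)\|_{x,2}
\le\beta\,b(m).$$
So $\hat A(m)\le\beta b(m)$, and \eqref{GL} yields
$\|\tilde f-f\|_{x,2}\le(1+2\beta)b(m)+\frac52\sigma(m)$.

For the crude bound, suppose that $\hat f_m\ne0$. Taking $a=\hat f_m$ in \eqref{thr} and
\eqref{normal} gives
$$(1+\eta)^{-2/5}\hat\delta\,\|\hat f_m\|_2^2\le\sup|\hat f_m|
\le\sqrt{\phi_1\phi_2D_{m_1}D_{m_2}}\;\|\hat f_m\|_2 .$$
By \eqref{slice} and $(CM)$, it follows that
$\|\hat f_m\|_{x,2}\le CD_{m_1}\sqrt{D_{m_2}}/\hat\delta\le Cn^{3/2}$. \qed

\subsubsection{Proof of Proposition \ref{p2}}
Let $\bfe=(e_0,\dots,e_r)^\top$ be a basis of the polynomials of degree at most $r$ on $I$,
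orthonormal for $\fx(u)\,du$ and extended by $0$. Then $\E|\bfe(X)|^2=r+1$, and \eqref{nik} with
$p=\bfe(t)^\top\bfe$ gives $|\bfe(t)|^2\le N$. On $\Lambda$ we have $N\le2\phi_1n/(\log n)^3$.

\medskip\noindent\emph{The empirical norm.}
The matrix $\xi=\bfe(X)\bfe(X)^\top$ has mean $\mathrm{Id}$. In the Frobenius norm,
$\|\xi\|=|\bfe(X)|^2\le N$ and $\E\|\xi\|^2\le(r+1)N$. Take $s=\e\sqrt n/2$ and
$\ell=c(\log n)^{3/2}$. Then $N\le s\sqrt n/\ell$ and $(r+1)N\le s^2/\ell$, which imply the three
hypotheses of Lemma~\ref{lem}. So $\|\bar\xi-\mathrm{Id}\|\le\e$ on $\Omega$. Applying this to the
coordinates of $a(\cdot,y)$ and integrating in $y$, we find
\begin{equation}\label{gram}
\|a\|_n^2\ge(1-\e)\|a\|_X^2\ge(1-\e)^2\hat\delta\,\|a\|_2^2\qquad\text{for all }a\in T_m .
\end{equation}
By the choice of $\e$, condition \eqref{thr} holds, and hence so does \eqref{normal}.

\medskip\noindent\emph{The residual.}
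Now let $\xi$ be the random element of $(T_m,\langle\cdot,\cdot\rangle_X)$ defined by
$$\langle a,\xi\rangle_X=a(X,Y)-\int(af_m)(X,y)\,dy\qquad\text{for all }a\in T_m .$$
It is centred, because $\E\langle a,\xi\rangle_X=\langle a,f-f_m\rangle_X=0$. By \eqref{leb},
$\|f_m\|_{t,2}\le B:=\beta\|f\|_\infty^{1/2}$ for $t\in I$. For $n\ge n_0$ we have
$B\le\e\sqrt{\phi_2D_{m_2}}$, since $D_{m_2}\ge(\log n)^2$. Thus, by Cauchy--Schwarz,
$$|\langle a,\xi\rangle_X|\le\big(\sqrt{\phi_2D_{m_2}}+B\big)\|a(X,\cdot)\|_2
\le(1+\e)\sqrt{\phi_2D_{m_2}}\;|\bfe(X)|\,\|a\|_X .$$
With $s^2=(1+\e)^2(r+1)\phi_2D_{m_2}$, this gives $\E\|\xi\|_X^2\le s^2$ and
$\|\xi\|_X\le s\sqrt N\le Cs\sqrt n/(\log n)^{3/2}$. Furthermore,
$$\E\langle a,\xi\rangle_X^2\le2\big(\|f\|_\infty+B^2\big)\|a\|_X^2
\le\frac{Cs^2\|a\|_X^2}{(\log n)^2}.$$
By Lemma~\ref{lem}, $\|\bar\xi\|_X\le(1+\e)s/\sqrt n$ on $\Omega$.

\medskip\noindent\emph{Conclusion.}
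Take $a=(\hat f_m-f_m)\one_I\in T_m$ in \eqref{normal} and subtract $\langle a,f_m\rangle_n$ from
both sides. Together with \eqref{gram}, this gives
$$(1-\e)\|a\|_X^2\le\|a\|_n^2=\langle a,\bar\xi\rangle_X\le\|a\|_X\|\bar\xi\|_X .$$
By \eqref{slice}, \eqref{pilot} and the choice of $\e$,
$$\|\hat f_m-f_m\|_{x,2}\le\frac{\sqrt N\,\|\bar\xi\|_X}{1-\e}
\le\frac{(1+\e)^2}{(1-\e)^{3/2}}\sqrt{\frac{(r+1)\phi_1\phi_2D_{m_1}D_{m_2}}{\hat\delta n}}
\le\frac{\sigma(m)}2 .$$
\qed

\appendix
\section{Proof of Lemma \ref{lem}}\label{app:lem}
Let $\xi_1,\dots,\xi_n$ be the copies of $\xi$. Put $\zeta_k=(\xi_k-\E\xi)/(s\sqrt n)$ and
$M_k=\zeta_1+\dots+\zeta_k$, with $M_0=0$. We must bound $\P(\|M_n\|>1+\e)$. Centring does not
increase second moments and at most doubles a uniform bound, so
$$\E\|\zeta_k\|^2\le\frac1n,\qquad\|\zeta_k\|\le\frac2\ell,\qquad
\E\langle a,\zeta_k\rangle^2\le\frac{\|a\|^2}{n\ell}.$$
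Let $\tau$ be the first $k\le n$ with $\|M_k\|>1+\e$, and $\tau=n$ if there is none. Then
$$\|M_\tau\|^2=\sum_{k=1}^nU_k,\qquad
U_k=\big(\|\zeta_k\|^2+2\langle M_{k-1},\zeta_k\rangle\big)\one_{\{k\le\tau\}} .$$
The event $\{k\le\tau\}$ is determined by $\zeta_1,\dots,\zeta_{k-1}$, and on it
$\|M_{k-1}\|\le2$. Writing $\E_{k-1}$ for the expectation given these variables, we get
$$|U_k|\le\frac{12}\ell,\qquad\E_{k-1}U_k\le\frac1n,\qquad
\E_{k-1}U_k^2\le\frac{8}{n\ell^2}+\frac{32}{n\ell}\le\frac{40}{n\ell}.$$
Take $\lambda=\e\ell/40$, so that $\lambda|U_k|\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\E_{k-1}e^{\lambda U_k}\le1+\frac\lambda n+\frac{40\lambda^2}{n\ell}\le e^{\lambda(1+\e)/n}.$$
Successive conditioning gives $\E\exp(\lambda\|M_\tau\|^2)\le e^{\lambda(1+\e)}$. If
$\|M_n\|>1+\e$, then $\|M_\tau\|^2>1+2\e$. By Markov's inequality, this has probability at most
$e^{-\lambda\e}=\exp(-\e^2\ell/40)$. \qed

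\section{The factor $2$ in condition $(CM)$}\label{app:ex}
This example is not used in the proofs. It shows that Theorem~\ref{t3}, also with the constants
of \cite{BLR}, fails if $I_{m_1}\subset V$ is replaced by $D_{m_1}\ge k_n(r+1)$.

Take $x=0$, $A=1/4$, $r=0$ and $\fx=\hfx=\one_{[-1/2,1/2]}$. Let $E_j$ be the histograms with
$2^j$ equal bins on $[0,1)$. Choose $j$ with $(\log n)^2\le2^j<2(\log n)^2$, and put $k_n=2^j$.
Then exactly half of $I_j$ lies in $V$. Let $\psi\in E_{j+1}$ be orthogonal to $E_j$, with values
$\pm1$ on $[0,1)$, and set
$$f(u,\cdot)=\one_{[0,1)}+\psi\,\one_{\{u\notin V\}},\qquad m=(j+1,j),\qquad m'=(j,j+1),\qquad
\mathcal M_n=\{m,m',m\wedge m'\}.$$
Here $\|f\|_\infty=\|\fx\|_\infty=\delta=1$ for all $n$, the penalties tend to $0$, and $b(m)=0$.
So the oracle bound tends to $0$.

With probability tending to one, each of the three estimators is a histogram with at most
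$2^{j+1}$ bins, built from a number of observations of order $n2^{-j}$. Its distance to the
corresponding projection of $f$ therefore tends to $0$ in probability. At $x$, these projections
are $\one_{[0,1)}$ for $m$ and $m\wedge m'$, and $\one_{[0,1)}+\psi/2$ for $m'$. Hence
$\hat A(m')\to0$, while $\hat A(m)$ and $\hat A(m\wedge m')$ tend to $1/2$. The rule selects $m'$
with probability tending to one, and its loss tends to $1/2$ in probability.

\end{document}
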